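\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Graded-division algebras and the regular module]{Galois descent for graded-division algebras via the regular module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra graded by a group is called graded-division if its nonzero homogeneous elements are units. Bahturin, Elduque and Kochetov reduced the classification of finite-dimensional graded-central graded-division algebras over any field to that of central division algebras, twisted group algebras, and forms of certain graded matrix algebras. We give a short proof of this reduction. Both directions come from identifying the module on which the matrices act with the graded-division algebra itself. No structure theory of graded-simple algebras is needed.
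\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field and let $G$ be a group with identity $e$. All our algebras are associative and unital. An $\FF$-algebra $\cA$ is \emph{$G$-graded} if it is given as a direct sum of subspaces $\cA_g$, $g\in G$, with $\cA_g\cA_h\subset\cA_{gh}$. Its \emph{support} $\Supp\cA$ consists of the degrees $g$ with $\cA_g\ne0$, and a \emph{graded-isomorphism} is an isomorphism that preserves degrees. We write $\cA_H=\bigoplus_{h\in H}\cA_h$ for $H\subset G$, and $Z(\cA)_e=Z(\cA)\cap\cA_e$. One calls $\cA$ \emph{graded-central} if $Z(\cA)_e=\FF$, and \emph{graded-division} if its nonzero homogeneous elements are units. In the latter case the support is a group, $\cA_e$ is a division algebra and $Z(\cA)_e$ is a field. The graded-division algebras whose nonzero components have dimension $1$ are the \emph{twisted group algebras}.

Let $\cE$ be a graded-division algebra with support $K$. A right $\cE$-module $\cV=\bigoplus_{g\in G}\cV_g$ is \emph{graded} if $\cV_g\cE_k\subset\cV_{gk}$, and an endomorphism $r$ of $\cV$ has degree $g$ if $r(\cV_h)\subset\cV_{gh}$ for all $h$. The module has \emph{rank $1$} if it is free on one homogeneous generator. Its support is then a coset $gK$, and each of its nonzero homogeneous elements is a free generator. Hence two modules of rank $1$ are isomorphic exactly when their supports coincide.

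Karrer \cite{Kar} described graded-division algebras by group extensions and cohomology. Aljadeff and Karasik \cite{AK} used polynomial identities to decide which finite-dimensional graded-simple algebras over an algebraically closed field of characteristic $0$ have a graded-division form. Over an arbitrary field, Bahturin, Elduque and Kochetov \cite[Theorems 2.3 and 2.4]{BEK} proved that the finite-dimensional graded-central graded-division algebras $\cD$ are precisely certain Galois forms of graded matrix algebras $\End_\cE(\cV)$, where $\cE$ is the tensor product of a central division algebra and a twisted group algebra over $\LL=Z(\cD_e)$. They applied this to real algebras with abelian support. For abelian groups, Elduque and Kochetov \cite{EK21} later obtained a classification by another route, through loop algebras and the graded Brauer group.

The proof in \cite{BEK}, which is the only earlier one known to us, first shows that graded-central-simplicity survives extension of scalars. It then applies the graded Wedderburn theorem \cite[Theorem 2.6]{EK13} to $\cD\otimes_\FF\LL$ and finds $\cE$ and $\cV$ from the primitive idempotents of $\cD_e\otimes_\FF\LL$. The descent data are analyzed using the description of automorphisms of graded matrix algebras \cite[Theorem 2.10]{EK13}, and their fixed points by a matrix calculation and a dimension count.

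In this paper we prove both theorems without these steps. The point is that one can take $\cV=\cD$. In Section \ref{se:ext} we let $d\otimes\lambda$ act on $\cD$ by $x\mapsto dx\lambda$, and the required isomorphism amounts to the linear independence of field automorphisms. In Section \ref{se:desc} we show that a unique fixed operator carries a given nonzero homogeneous vector to a given vector. This yields the inverses, the support, the copy of $\cE$ in $\cD$ and the identification $\cV=\cD$. The theorem on Galois descent is not assumed. We do not revisit the applications in \cite[Sections 3--5]{BEK}.

The action $x\mapsto dx\lambda$ is borrowed from the classical theory of centralizers in central simple algebras (see \cite[Chapter 12]{P}, and \cite{HW} for a graded version). The summation over an orbit in Lemma \ref{lm:eval} is the usual proof of Shapiro's lemma in degree $0$, and the uniqueness in that lemma corresponds to the observation in \cite{BEK} that one entry determines a fixed homogeneous matrix. Lemma \ref{lm:action} and the factorization of $\cE$ use standard arguments that also occur in \cite{BEK}; we give them in full. Apart from the Galois correspondence, we quote only three classical facts:
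\begin{itemize}
\item (Artin) If $\Gamma$ is a finite group of automorphisms of a field $\MM$, then $\MM$ is Galois over the fixed field $\MM^\Gamma$, with group $\Gamma$ \cite[Section VI.1]{L}.
\item (Dedekind) Distinct automorphisms of a field are linearly independent over that field \cite[Section VI.4]{L}.
\item (Skolem--Noether) Every $\LL$-automorphism of a finite-dimensional central division algebra over a field $\LL$ is inner \cite[Section 12.6]{P}.
\end{itemize}

\section{Extension of scalars}\label{se:ext}

Let $\cD$ be a graded-division algebra (or ring) that is finite-dimensional over the field $\FF=Z(\cD)_e$. We take $T=\Supp\cD$ as the grading group.

\begin{lemma}\label{lm:action}
The extension $Z(\cD_e)/\FF$ is Galois. For every Galois extension $\LL$ of $\FF$ inside $Z(\cD_e)$, there is an epimorphism $\pi:T\to\Gal(\LL/\FF)$, $t\mapsto\pi_t$, such that
\begin{equation}\label{eq:comm}
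x\lambda=\pi_t(\lambda)x\qquad(x\in\cD_t,\ \lambda\in\LL).
\end{equation}
Its kernel $K$ satisfies $\Cent_\cD(\LL)=\cD_K$ and $Z(\cD_K)_e=\LL$.
\end{lemma}

\begin{proof}
Conjugation by a nonzero element of $\cD_t$ preserves $\cD_e$, hence also the field $\MM=Z(\cD_e)$. Two such elements differ by a factor in $\cD_e$, so we obtain an action of $T$ on $\MM$, and $\MM^H=Z(\cD_H)_e$ for every subgroup $H$. In particular $\MM^T=\FF$, so by Artin's theorem $\MM/\FF$ is Galois and $T$ maps onto its group. Restriction to $\LL$ gives $\pi$. As $K$ is the preimage of $\Gal(\MM/\LL)$, we have $\MM^K=\LL$. The formula for the centralizer follows from \eqref{eq:comm}.
\end{proof}

The following notation, which does not refer to $\cD$, will serve in both directions.

\smallskip

{\sc Notation}. Suppose we are given a finite Galois extension $\LL/\FF$ with group $\Gamma$, an epimorphism $\pi:T\to\Gamma$ with kernel $K$, and a finite-dimensional graded-division $\LL$-algebra $\cE$ with support $K$ and $Z(\cE)_e=\LL$. Take one $T$-graded right $\cE$-module of rank $1$ from each isomorphism class, and form their sum:
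\begin{equation}\label{eq:V}
\cV=\bigoplus_{\sigma\in\Gamma}\cV^\sigma,\qquad \Supp\cV^\sigma=\{t\in T\mid\pi_t=\sigma^{-1}\}.
\end{equation}
Then $\cA=\End_\cE(\cV)$ is a $T$-graded $\LL$-algebra, with $(r\lambda)(w)=r(w)\lambda$. Let $\ve_\sigma\in\cA$ be the projection onto $\cV^\sigma$. A \emph{descent datum} is an action $\sigma\mapsto\psi_\sigma$ of $\Gamma$ on $\cA$ by degree-preserving ring automorphisms such that $\psi_\sigma(r\lambda)=\psi_\sigma(r)\sigma(\lambda)$ for $r\in\cA$ and $\lambda\in\LL$. We call it \emph{regular} if
\[
\psi_\sigma(\ve_\tau)=\ve_{\sigma\tau}\qquad(\sigma,\tau\in\Gamma).
\]
In \cite{BEK} it is required that $\psi_\sigma$ be conjugation by a semilinear bijection of $\cV$ taking each $\cV^\tau$ onto $\cV^{\sigma\tau}$. Such a datum is clearly regular, and our two theorems will show that the conditions are equivalent.

\smallskip

Return to $\cD$, take $\LL$, $\pi$ and $K$ as in Lemma \ref{lm:action}, and put $\cE=\cD_K$. Since $\cD_{tK}=u\cE$ for any nonzero $u\in\cD_t$, \emph{the module \eqref{eq:V} is $\cD$ itself}, with $\cE$ acting by right multiplication. Left and right multiplications commute, and $\LL$ is central in $\cE$, so we have a homomorphism of graded $\LL$-algebras
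\begin{equation}\label{eq:Theta}
\Theta:\cD\otimes_\FF\LL\to\cA,\qquad\Theta(d\otimes\lambda)(x)=dx\lambda.
\end{equation}

Let us check that $\Theta$ is bijective in each degree $t$. On a summand $\cV^\sigma=u\cE$, with $u$ homogeneous, an operator $r\in\cA_t$ is left multiplication by $d_\sigma=r(u)u^{-1}\in\cD_t$. This identifies $\cA_t$ with the set of all rows $(d_\sigma)_{\sigma\in\Gamma}$ with entries in $\cD_t$. Fix an $\FF$-basis $\lambda_1,\dots,\lambda_n$ of $\LL$. By \eqref{eq:comm}, the row of $\Theta(\sum_i a_i\otimes\lambda_i)$, where $a_i\in\cD_t$, is
\[
(d_\sigma)_{\sigma\in\Gamma}=(a_1,\dots,a_n)\,\bigl(\sigma^{-1}(\lambda_i)\bigr)_{i,\sigma}.
\]
The square matrix on the right is invertible over $\LL$, because its columns are independent by Dedekind's lemma. Thus $\Theta$ is an isomorphism.

The canonical descent datum, $\psi_\sigma(\Theta(d\otimes\lambda))=\Theta(d\otimes\sigma(\lambda))$, has $\Theta(\cD\otimes1)\simeq\cD$ as its algebra of fixed points. To see that it is regular, take a nonzero homogeneous $u\in\cV^\sigma$. By \eqref{eq:comm} we have $d(xu^{-1})\lambda u=dx\sigma(\lambda)$, which says that $\psi_\sigma$ is conjugation by the map $x\mapsto xu$. This map takes $\cV^\tau$ onto $\cV^{\sigma\tau}$, and it is semilinear relative to the automorphism $a\mapsto u^{-1}au$ of $\cE$.

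Lastly, let $\LL=Z(\cD_e)$ and $t\in K$. Conjugation by a nonzero element of $\cD_t$ is an $\LL$-automorphism of $\cD_e$, hence inner. So $\cD_t=\cD_eX_t$ for some $X_t$ that commutes with $\cD_e$. The graded subalgebra $\cC=\Cent_\cD(\cD_e)$ lies in $\Cent_\cD(\LL)=\cE$, and therefore $\cC=\bigoplus_{t\in K}\LL X_t$ and $\cE\simeq\cD_e\otimes_\LL\cC$.

This establishes the first half of the reduction.

\begin{theorem}[{\cite[Theorem 2.3]{BEK}}]\label{th:ext}
Let $\cD$ be a graded-division algebra (or ring) with support $T$, finite-dimensional over $\FF=Z(\cD)_e$. Let $\LL\subset Z(\cD_e)$ be Galois over $\FF$, and put $K=\Supp\Cent_\cD(\LL)$ and $\cE=\cD_K$. Then $T/K\simeq\Gal(\LL/\FF)$, the graded-division algebra $\cE$ has $Z(\cE)_e=\LL$, and
\[
\cD\otimes_\FF\LL\simeq\End_\cE(\cV)
\]
as graded $\LL$-algebras, with $\cV$ as in \eqref{eq:V}. The canonical descent datum is regular. One may always take $\LL=Z(\cD_e)$, and then $\cE\simeq\cD_e\otimes_\LL\cC$, where $\cC=\Cent_\cD(\cD_e)$ is a twisted group algebra of $K$ over $\LL$.\qed
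\end{theorem}

\begin{example}
Let $[\LL:\FF]=2$ and let $u\notin\cE$ be homogeneous. In the $\cE$-basis $\{1,u\}$ of $\cD$, the left multiplications by $a\in\cE$ and by $u$ have matrices
\[
\begin{bmatrix}a&0\\0&u^{-1}au\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}0&u^2\\1&0\end{bmatrix}.
\]
This accounts for the shape of the real forms computed in \cite[Section 4]{BEK}.
\end{example}

\section{Galois descent}\label{se:desc}

Now start with any $\LL/\FF$, $\pi$ and $\cE$ as in the Notation, and with a regular descent datum $\psi$ on $\cA=\End_\cE(\cV)$. Let $\cD$ be the set of its fixed points, a graded $\FF$-subalgebra of $\cA$.

\begin{lemma}\label{lm:eval}
If $w\in\cV$ is nonzero and homogeneous, then $r\mapsto r(w)$ is a bijection $\cD\to\cV$.
\end{lemma}

\begin{proof}
The vector $w$ freely generates some $\cV^\tau$, so evaluation at $w$ is a bijection from $\cA\ve_\tau=\Hom_\cE(\cV^\tau,\cV)$ to $\cV$. The group $\Gamma$ permutes the summands of $\cA=\bigoplus_\sigma\cA\ve_\sigma$ simply transitively. Hence $r\mapsto r\ve_\tau$ is a bijection $\cD\to\cA\ve_\tau$, with inverse $y\mapsto\sum_\sigma\psi_\sigma(y)$. Our map is the composite of these two bijections.
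\end{proof}

The converse of Theorem \ref{th:ext} follows from this lemma.

\begin{theorem}[{\cite[Theorem 2.4]{BEK}}]\label{th:desc}
The algebra $\cD$ of fixed points of a regular descent datum on $\cA$ is a finite-dimensional graded-division algebra with support $T$ and $Z(\cD)_e=\FF$. There is a graded-isomorphism of $\FF$-algebras $\Phi:\cE\to\cD_K$. It embeds $\LL$ in $Z(\cD_e)$, and \eqref{eq:comm} holds for this embedding and the given $\pi$. Moreover, $\cD$ is an $\FF$-form of $\cA$, that is, $r\otimes\lambda\mapsto r\lambda$ is a graded-isomorphism $\cD\otimes_\FF\LL\to\cA$.
\end{theorem}

\begin{proof}
Fix $0\ne v\in\cV_e$. Evaluation at $v$ is an $\FF$-linear bijection $\cD\to\cV$ that preserves degrees, so $\cD$ is finite-dimensional and has support $T$.

Let $r\in\cD$ be nonzero and homogeneous. Then so is $w=r(v)$, and Lemma \ref{lm:eval} gives $s\in\cD$ with $s(w)=v$. Since $sr$ fixes $v$ and $rs$ fixes $w$, the same lemma gives $sr=rs=1$. Thus $\cD$ is a graded-division algebra.

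Evaluation at $v$ takes $\cD_K$ onto $\cV^{\id}=v\cE$. Hence the rule
\[
\Phi(a)(v)=va
\]
defines an $\FF$-linear bijection $\Phi:\cE\to\cD_K$ that preserves degrees. It is multiplicative, since $\Phi(a)\Phi(b)(v)=\Phi(a)(vb)=vab$. In particular, $\Phi(\LL)=Z(\cD_K)_e\subset Z(\cD_e)$.

For $\lambda\in\LL$, the operator $\sum_\sigma\psi_\sigma(\ve_{\id}\lambda)=\sum_\sigma\ve_\sigma\,\sigma(\lambda)$ is fixed and sends $v$ to $v\lambda$, so it equals $\Phi(\lambda)$. If $r\in\cD_t$, then $r(v)\in\cV^\sigma$ with $\sigma=\pi_t^{-1}$, and therefore
\[
\Phi(\pi_t(\lambda))\bigl(r(v)\bigr)=r(v)\lambda=r\bigl(\Phi(\lambda)(v)\bigr).
\]
This gives $r\Phi(\lambda)=\Phi(\pi_t(\lambda))r$, which is \eqref{eq:comm}. As $Z(\cD)_e\subset Z(\cD_K)_e=\Phi(\LL)$, we conclude that $Z(\cD)_e=\Phi(\LL^\Gamma)=\FF$.

Finally, identify $\cE$ with $\cD_K$ through $\Phi$. Since $(x\Phi(a))(v)=x(v)a$ for $x\in\cD$ and $a\in\cE$, evaluation at $v$ identifies $\cD$ with $\cV$ as a graded right $\cE$-module. The operator $r\lambda$ then becomes $x\mapsto rx\lambda$. So $r\otimes\lambda\mapsto r\lambda$ is the map \eqref{eq:Theta} for $\cD$, which we have shown to be an isomorphism.
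\end{proof}

Together, the two theorems give the reduction to the three classification problems of \cite{BEK}.

\begin{corollary}
Let $T$ be a finite group. Choose a finite Galois extension $\LL/\FF$, an epimorphism $\pi:T\to\Gal(\LL/\FF)$ with kernel $K$, and
\begin{description}
\item[\sc CP1] a finite-dimensional central division algebra $\Delta$ over $\LL$, graded trivially;
\item[\sc CP2] a twisted group algebra $\cC$ of $K$ over $\LL$;
\item[\sc CP3] a regular descent datum $\psi$ on $\cA=\End_\cE(\cV)$, where $\cE=\Delta\otimes_\LL\cC$.
\end{description}
Up to graded-isomorphism, the resulting algebras of fixed points are exactly the finite-dimensional graded-central graded-division $\FF$-algebras with support $T$.

Two choices give graded-isomorphic algebras if and only if $\LL$ and $\LL'$ can be identified over $\FF$ so that $\pi=\pi'$, $\Delta\simeq\Delta'$ and $\cC\simeq\cC'$ as graded $\LL$-algebras, and some graded-isomorphism of $\LL$-algebras $\cA\to\cA'$ carries $\psi$ to $\psi'$.
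\end{corollary}

\begin{proof}
The nonzero homogeneous elements of $\cE$ are tensor products of two units, and $Z(\cE)_e=\LL$ because $\Delta$ is central. So Theorem \ref{th:desc} shows that each choice gives an algebra $\cD$ of the stated kind, and Theorem \ref{th:ext} shows that all of them arise.

Theorem \ref{th:desc} also recovers the data from $\cD$. The map $\Phi$ identifies $\Delta$ with $\cD_e$, $\LL$ with $Z(\cD_e)$, and $\cC=\Cent_\cE(\Delta)$ with $\Cent_\cD(\cD_e)\subset\cD_K$. Then $\pi$ is determined by \eqref{eq:comm}, and $(\cA,\psi)$ is $\cD\otimes_\FF\LL$ with its canonical datum. Hence a graded-isomorphism $\cD\to\cD'$ induces all the required identifications. Conversely, a graded-isomorphism that carries $\psi$ to $\psi'$ restricts to one between the algebras of fixed points.
\end{proof}

\end{document}
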